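\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Asymptotics for the Distribution of Missing Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a uniformly random subset of $\{0,\dots,n-1\}$, and let $m_n(k)$ be the probability that $A+A$ misses exactly $k$ of the $2n-1$ possible sums. Lazarev, Miller and O'Bryant proved that $2^{-k/2}\ll m_n(k)\ll 0.81^k$ for $n>5k$. Work of Green and Morris and of Mazur later gave the order of decay in the limit $n\to\infty$.

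We prove an asymptotic formula for $m_n(k)$ that holds whenever the size $s=2n-1-k$ of the sumset is at least $8(\log_2 n)^2$. In particular, $m_n(k)\asymp n(k+1)s^{-1}2^{-k/2}$ throughout this range. The constant $8$ is best possible, and for smaller $s$ we determine $m_n(k)$ up to a factor $n^{o(1)}$. We also find the second exponential term of the limiting distribution. It comes from the following result: the sumset of a random subset of $\NN$ containing $0$ misses exactly $k$ integers with probability asymptotic to a constant times $((1+\sqrt{17})/8)^k$. All results are proved for an arbitrary fixed density in place of $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a set $X$ of integers, write
\begin{equation}
X+X\ :=\ \{x+x' : x,x'\in X\}.
\end{equation}
If $A$ is a uniformly random subset of $[0,n-1]:=\{0,\dots,n-1\}$, then $A+A$ usually fills almost all of $[0,2n-2]$. Martin and O'Bryant \cite{MO} showed that the expected number of missing sums tends to $10$. Zhao \cite{Zh} showed that the probability $m_n(k)$ of missing exactly $k$ sums tends to a limit $m(k)$. This paper is about the size of $m_n(k)$ when $k$ is large, and $k$ is allowed to be as large as $2n-6$.

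Lazarev, Miller and O'Bryant \cite[Theorem 1.2]{LMO} proved that
\begin{equation}\label{eq:LMO}
2^{-k/2}\ \ll\ m_n(k)\ \ll\ (\phi/2)^k\qquad\text{for } n>5k,
\end{equation}
where $\phi$ is the golden ratio. They conjectured that $m(k)^{1/k}$ converges, and their data suggested a limit near $0.78$. Bounds for other densities are given in \cite{CKL,JKMY}.

The strongest later results concern a uniformly random subset $C$ of $\NN$, which models one end of $A$. Green and Morris \cite{GM} proved that $C+C$ misses exactly $k$ integers with probability $2^{-k/2+o(k)}$. Mazur \cite{Ma} showed that the probability of missing at least $k$ integers is $\Theta(2^{-k/2})$, with a constant that converges along each parity class. His proof saves a small exponential factor when the least element of $C$ is prescribed, and this is enough to give the leading term of $m(k)$. Campos, Collares, Morris, Morrison and Souza \cite{CCMMS}, and then Nenadov and Verlinde \cite{NV}, extended the bound of Green and Morris to sparse random sets and to finite intervals, again with a loss $o(k)$ in the exponent.

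When $k$ is close to $2n$, estimating $m_n(k)$ amounts to counting sets with small sumset. That problem has been studied for sets of a prescribed cardinality \cite{Gr,GM,Ca,LMS,CCMMS,NV}. The closest result is \cite[Corollary 1.2]{CCMMS}. For fixed $K\ge3$ and $(\log n)^4\le t=o(n)$, it counts the $t$-element subsets of $[1,n]$ with at most $Kt$ sums up to a constant factor. We obtain an asymptotic formula for $m_n(k)$, and we find the point at which it ceases to hold.

The next two subsections state the results. In \S\ref{sec:graph} we prove the graph lemma on which both of our main arguments rest. In \S\ref{sec:z} we find the exact decay rate for sets containing $0$, and in \S\ref{sec:limit} we deduce the results on limiting distributions. In \S\ref{sec:short} we count the sets that give the main term of $m_n(k)$, and in \S\ref{sec:long} we bound all the others. Theorems \ref{thm:main} and \ref{thm:small} are proved in \S\ref{sec:proofs}, and \S\ref{sec:future} lists what remains open.

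\subsection{Terminology and Theorems}

Throughout, $\NN=\{0,1,2,\dots\}$, and $[a,b]$ is an interval of integers. We fix $p\in(0,1)$ and put $q:=1-p$; the setting of \eqref{eq:LMO} is $p=q=1/2$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$. Implied constants may depend on $p$. The letter $c$ denotes a positive constant, also depending on $p$, which may change from line to line.

Let $A$ be a $p$-random subset of $[0,n-1]$. We set
\begin{equation}
s\ :=\ 2n-1-k,\qquad m_n(k)\ :=\ \pp(|A+A|=s),\qquad m(k)\ :=\ \lim_{n\to\infty}m_n(k),
\end{equation}
and we always assume that $k\ge0$ and $s\geq 5$. Let $D$ be a $p$-random subset of $\NN$ conditioned on $0\in D$, and put
\begin{equation}
z(k)\ :=\ \pp(|\NN\setminus(D+D)|=k),\qquad w(k)\ :=\ \sum_{i=0}^k z(i)z(k-i).
\end{equation}
For $\ell\ge1$, the number of arithmetic progressions with $\ell+1$ terms in $[0,n-1]$ is
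\begin{equation}
R_n(\ell)\ :=\ \sum_{d\ge1}\max\{n-d\ell,\,0\}.
\end{equation}
Our main term and its leading constant are
\begin{equation}\label{eq:mu}
\mu_n(k)\ :=\ p^2\sum_{j\equiv k\ (2)} w(j)\,q^{(k-j)/2}R_n\Big(\frac{s-1+j}{2}\Big),\qquad
\kappa_k\ :=\ p^2\sum_{j\equiv k\ (2)} w(j)\,q^{-j/2},
\end{equation}
where $j$ runs over $\NN$. The terms of $\mu_n(k)$ with $j>k$ vanish. The number $\kappa_k$ depends only on the parity of $k$, and we shall see that it is positive and finite.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, and let $s\ge 8(\log_{1/q}n)^2$. Then
\begin{equation}\label{eq:main1}
m_n(k)\ =\ \big(1+O(e^{-\sqrt s})\big)\,\mu_n(k).
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
m_n(k)\ =\ \Big(\kappa_k+O\Big(\frac1{k+1}+\frac1s\Big)\Big)R_n(\lfloor s/2\rfloor)\,q^{k/2}
\qquad\text{and}\qquad
m_n(k)\ \asymp\ \frac{n(k+1)}{s}\,q^{k/2}.
\end{equation}
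If $k\le n-2$, then $\mu_n(k)=m(k)$.
\end{thm}

Thus the true order in \eqref{eq:LMO} is $(k+1)2^{-k/2}$, and the limiting distribution is accurate as far as $k=n-2$. Beyond that point, sets lying in progressions of difference $2,3,\dots$ enter one after another through the factor $R_n$.

For smaller $s$, sets with almost no additive structure take over. Given $s\ge5$, let $t$ and then $\tau$ be the least nonnegative integers such that
\begin{equation}\label{eq:rho}
\binom{t+1}{2}\ \ge\ s,\qquad \binom{\tau+1}{2}\ \ge\ \binom{t+1}{2}-s,\qquad\text{and set}\qquad \rho=\rho(s)\ :=\ t-\tau.
\end{equation}
Then $\rho=\sqrt{2s}+O(s^{1/4})$.

\begin{thm}\label{thm:small}
As $n\to\infty$, uniformly for $5\le s\le 8(\log_{1/q}n)^2$,
\begin{equation}
m_n(k)\ =\ n^{o(1)}\,q^n\left(n^2q^{-s/2}+\Big(\frac pq\Big)^{\rho}\binom n\rho\right).
\end{equation}
If $\epsilon>0$ is fixed and $s\to\infty$ with $s\le(8-\epsilon)(\log_{1/q}n)^2$, then $m_n(k)/\mu_n(k)\to\infty$.
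\end{thm}

So the constant $8$ in Theorem \ref{thm:main} cannot be lowered. For $p=1/2$, the two theorems together estimate the number of subsets of $[0,n-1]$ with exactly $s$ sums, for every $s\ge5$.

\subsection{Other types of random sets and their decay rates}

The estimates above depend on the decay of $z(k)$. For $p=1/2$, the data in \cite{LMO} were fitted by a geometric distribution of ratio $0.765$, while Mazur's argument bounds the true ratio by some number below $2^{-1/2}$. We determine the ratio. Put
\begin{equation}
\lambda\ :=\ \frac q2\Big(p+\sqrt{p^2+4}\Big),\qquad\text{so that}\quad \lambda=\frac{1+\sqrt{17}}8=0.6403\ldots\quad\text{when } p=\frac12.
\end{equation}

\begin{thm}\label{thm:z}
There are constants $\gamma>0$ and $0<\theta<\lambda$ such that
\begin{equation}
z(k)\ =\ \gamma\lambda^k+O(\theta^k).
\end{equation}
\end{thm}

We have $\lambda<\sqrt q$ for every $p$. A convergent series for $\gamma$ is given in \eqref{eq:gamma}. As in \cite{LMO}, the other limiting distributions can be expressed through $z$. Let $C$ be a $p$-random subset of $\NN$, and put $y(k):=\pp(|\NN\setminus(C+C)|=k)$.

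\begin{thm}\label{thm:limit}
Let $\eta:=p\gamma\lambda^2/(q-\lambda^2)>0$. There are numbers $\alpha_k>0$ and $\beta_k$, depending only on $p$ and the parity of $k$, such that
\begin{align}
w(k)\ &=\ \big(\gamma^2k+O(1)\big)\lambda^k,\\
y(k)\ &=\ \alpha_k\,q^{k/2}-\eta\lambda^k+O(\theta^k),\\
m(k)\ &=\ \big(\tfrac12\kappa_k k+\beta_k\big)q^{k/2}+\big(\eta^2k+O(1)\big)\lambda^k.
\end{align}
\end{thm}

For $p=1/2$ the ratio of the two exponential rates is $\lambda\sqrt2\approx0.906$. The second term therefore fades slowly, and tables with $k<32$ need not show the limiting rate.

We also record a consequence that confirms Conjectures 8.1 and 8.2 of \cite{LMO}. Let $X_n$ be the least element of $A+A$, and let $W_n$ be the left endpoint of a longest interval contained in $A+A$.

\begin{cor}\label{cor:conj}
Both $\lim_{n\to\infty}\E\big(X_n \,\big|\, |A+A|=2n-1-k\big)$ and $\lim_{n\to\infty}\E\big(W_n \,\big|\, |A+A|=2n-1-k\big)$ exist and equal $k/2+O(1)$.
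\end{cor}

\section{Condition Graphs and Containers}\label{sec:graph}

Suppose that an integer $v$ is the sum of each of $h$ disjoint pairs of integers. If the members of these pairs lie in a random set independently, each with probability at least $p$, then $v$ is a missing sum with probability at most $(1-p^2)^h$. For example,
\begin{equation}\label{eq:pairs}
\pp(N\notin D+D)\ \le\ \pp(N\notin C+C)\ \le\ (1-p^2)^{N/2}.
\end{equation}

To handle many missing sums at once we use the condition graph of \cite{LMO}, in which two integers are joined when their sum is required to be missing. We do not count its independent sets exactly. We cover them by a few larger sets, using the graph container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sa}. The lemma below is a variant of the container theorem of Campos \cite[Theorem 4.2]{Ca}; related statements are proved in \cite{LMS,NV}.

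For a finite set $B\subset\ZZ$, let $\nu_B(v)$ be the number of ordered pairs $(b,b')\in B\times B$ with $b+b'=v$.

\begin{lem}\label{lem:container}
Let $L\ge2$, and let $Y\subset\ZZ$ satisfy $|Y+Y|\le L$. Call $v$ \emph{popular} for $B$ if $\nu_B(v)\ge L^{4/5}$. There is a family $\cB$ of at most $\exp(O(L^{4/5}\log L))$ subsets of $Y$ with the following property. Every $A\subseteq Y$ lies in some $B\in\cB$ such that at most $2L^{3/5}$ of the popular sums of $B$ are missing from $A+A$.
\end{lem}

We call such a set $B$ a \emph{container} of $A$.

\begin{proof}
Fix $A$ and start with $B=Y$. If $B$ is not yet as required, choose a set $T$ of $\lceil 2L^{3/5}\rceil$ popular sums of $B$ that are missing from $A+A$. For $b\in B$ put $\Gamma(b):=B\cap(T-b)$, and write $\Gamma(S):=\bigcup_{b\in S}\Gamma(b)$. Then $A\cap\Gamma(A)=\emptyset$.

Starting from $S=\emptyset$, add an element $a\in A$ to $S$ for as long as there is one with $|\Gamma(a)\setminus\Gamma(S)|\ge L^{2/5}$. Since $|Y|\le L$, this stops with $|S|\le L^{3/5}$. The set
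\[
B'\ :=\ \{b\in B\setminus\Gamma(S) : |\Gamma(b)\setminus\Gamma(S)|<L^{2/5}\}
\]
contains $A$, and it is determined by $B$, $T$ and $S$. Moreover
\[
\sum_{v\in T}\nu_{B'}(v)\ =\ \sum_{b\in B'}|\Gamma(b)\cap B'|\ \le\ L^{7/5},
\]
so some $v\in T$ has $\nu_{B'}(v)\le L^{4/5}/2$. This $v$ was popular for $B$, and deleting one element lowers $\nu_B(v)$ by at most $2$. Hence $|B\setminus B'|\ge L^{4/5}/4$.

Replace $B$ by $B'$ and repeat. There are at most $4L^{1/5}$ rounds, and in each round there are at most $\exp(O(L^{3/5}\log L))$ possibilities for $(T,S)$. Let $\cB$ consist of all possible final sets.
\end{proof}

\section{The Decay Rate of $z(k)$}\label{sec:z}

Put
\[
M_N:=|[0,N]\setminus(D+D)|,\qquad M:=|\NN\setminus(D+D)|,\qquad Z(x):=\E\, x^{M}=\sum_{k\ge0}z(k)x^k.
\]
By \eqref{eq:pairs}, $M$ is almost surely finite. Let $a(D)$ be the least positive element of $D$, and write $u=u(x):=p+qx$.

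If $a(D)=a$, then $D+D$ and $D$ agree below $2a$. Each of the $a-1$ integers in $[1,a-1]$ is absent from $D$ and contributes a factor $qx$ to the generating function. Each of the $a-1$ integers in $[a+1,2a-1]$ is unconstrained and contributes a factor $u$. Therefore
\begin{equation}\label{eq:first}
\E\big[x^{M_{2a-1}};\,a(D)=a\big]\ =\ p\,(qxu)^{a-1},
\end{equation}
where $\E[f;\mathcal E]$ is the expectation of $f$ times the indicator of the event $\mathcal E$. The sum of \eqref{eq:first} over $a$ has a pole at the positive root $x_0$ of $qxu=1$, which is $x_0=1/\lambda$. At $x=q^{-1/2}$ we have $qxu=p\sqrt q+q<1$, so
\begin{equation}\label{eq:order}
1\ <\ q^{-1/2}\ <\ x_0.
\end{equation}

We must show that no other way of missing sums competes with this one. For $N\geq 1$ and $a\geq 1$, define the polynomial
\begin{equation}
h_{N,a}(x)\ :=\ \E\big[x^{M_{N-1}};\ N\notin D+D,\ a(D)=a\big].
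\end{equation}
Its coefficients are nonnegative and its degree is at most $N$.

\begin{prop}\label{prop:key}
There are $x_1>x_0$ and $c>0$ such that $h_{N,a}(x_1)\ll e^{-cN}$ whenever $1\le a\le 2N/5$.
\end{prop}

\begin{proof}
It suffices to prove $h_{N,a}(x_0)\ll e^{-2cN}$, since we may then take $x_1=e^cx_0$. So let $x=x_0$, for which $u>1$ and $qx=1/u$. Put $p':=p/u<p$, and fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
u^{2\delta}(1-p'^2)^{1/10}\ <\ 1.
\end{equation}
All terms $o(N)$ below are uniform in $a$ and in the container.

Apply Lemma \ref{lem:container} with $Y=[0,N]$ and $L=2N+1$, so that $|\cB|\le e^{o(N)}$. For $B\in\cB$, let $F=F(B)$ be the largest element of $[0,N]$ that is not popular for $B$. It exists because $0$ is not popular. Since $\nu_B(F)\ge2|B\cap[0,F]|-F-1$, we have
\begin{equation}\label{eq:half}
|B\cap[0,F]|\ \le\ F/2+o(N).
\end{equation}
If $B$ is a container of $D\cap[0,N]$, then $M_{N-1}\le M_F+o(N)$, because every element of $[F+1,N]$ is popular. If also $a(D)=a$, then $D+D$ contains both $D$ and $D+a$, and so
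\[
M_F\ \le\ |[1,F]\setminus D|-J,\qquad\text{where}\quad J:=|\{i\in[1,F-a] : i\in D,\ i+a\notin D\}|.
\]
It follows that $h_{N,a}(x)\le e^{o(N)}\max_{B\in\cB}I(B)$, where
\[
I(B)\ :=\ \E\big[x^{|[1,F]\setminus D|-J};\ D\cap[1,F]\subseteq B\cap[a,F],\ N\notin D+D\big].
\]

We absorb the factor $x^{|[1,F]\setminus D|}$ into the measure. For $U\subseteq[1,F]$, let $\E_U$ denote expectation under the following product law: $0\in D$, the elements of $[1,F]\setminus U$ are absent, those of $U$ are present with probability $p'$, and those above $F$ are present with probability $p$. Since $1-p'=qx/u$, every nonnegative function $f$ of $D$ satisfies
\begin{equation}\label{eq:tilt}
\E\big[x^{|[1,F]\setminus D|}f;\ D\cap[1,F]\subseteq U\big]\ =\ (qx)^{F-|U|}u^{|U|}\,\E_Uf\ =\ u^{2|U|-F}\,\E_Uf.
\end{equation}

\emph{Case 1: $a>F/2-\delta N$.} Take $U=[a,F]$, which may be empty. Then $2|U|-F\le2\delta N+2$. Under the new law, every integer that is at least $a$ is present with probability at least $p'$. As $a\le2N/5$, the interval $[a,N-a]$ contains at least $N/10$ disjoint pairs with sum $N$. We discard the factor $x^{-J}\le1$ and obtain
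\[
I(B)\ \le\ u^{2\delta N+2}(1-p'^2)^{N/10},
\]
which is exponentially small by \eqref{eq:delta}.

\emph{Case 2: $a\le F/2-\delta N$.} Take $U=B\cap[a,F]$. If $|U|\le F/2-\delta N/2$, then \eqref{eq:tilt} gives $I(B)\le u^{-\delta N}$. Otherwise $|U\cap[1,F-a]|\ge|U|-a\ge\delta N/2$. Keeping the more common parity of $\lfloor i/a\rfloor$, we find at least $\delta N/4$ elements $i\in U\cap[1,F-a]$ for which the pairs $\{i,i+a\}$ are disjoint. Under the new law these pairs contribute to $J$ independently, each with probability at least $p'(1-p')$. By \eqref{eq:half} and \eqref{eq:tilt},
\[
I(B)\ \le\ u^{2|U|-F}\,\E_U\,x^{-J}\ \le\ e^{o(N)}\big(1-p'(1-p')(1-1/x)\big)^{\delta N/4}.
\]
This is also exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z}]
Let $|x|\le1$. When $a(D)=a$, telescoping gives
\[
x^M\ =\ x^{M_{2a-1}}+(x-1)\sum_{N\ge2a,\ N\notin D+D}x^{M_{N-1}}.
\]
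By \eqref{eq:pairs} we may take expectations term by term. Using \eqref{eq:first}, we get
\begin{equation}\label{eq:tele}
Z(x)\ =\ \frac{p}{1-qxu}+(x-1)\sum_{a\ge1}\sum_{N\ge2a}h_{N,a}(x).
\end{equation}

The terms with $N<3a$ can be summed exactly. Write $N=2a+j$ with $0\le j<a$, and suppose that $a(D)=a$. Put $U:=(D-a)\cap[0,j]$ and $V:=(D-2a)\cap[0,j]$. For $0\le i\le j$, we have $2a+i\in D+D$ if and only if $i\in(U+U)\cup V$. Thus the event $N\notin D+D$ is determined by $U$ and $V$, and
\[
M_{N-1}\ =\ (a-1)+|[a+j+1,2a-1]\setminus D|+|[0,j]\setminus U|+|[0,j-1]\setminus((U+U)\cup V)|.
\]
Given $a(D)=a$, the sets $U$, $V$ and $D\cap[a+j+1,2a-1]$ are independent, and the laws of $U$ and $V$ do not depend on $a$. Hence $h_{2a+j,a}(x)=(qx)^{a-1}u^{a-1-j}g_j(x)$ for a polynomial $g_j$ that does not depend on $a$. Comparing with the case $a=j+1$ gives
\begin{equation}
h_{2a+j,a}(x)\ =\ (qxu)^{a-1-j}\,h_{3j+2,\,j+1}(x).
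\end{equation}
This vanishes for $j=0$, since $2a\in D+D$. Summing over $a\ge j+1$ in \eqref{eq:tele}, we obtain
\begin{equation}\label{eq:Z}
Z(x)\ =\ \frac{p+(x-1)G(x)}{1-qx(p+qx)}+(x-1)H(x),
\end{equation}
where
\[
G(x)\ :=\ \sum_{j\ge1}h_{3j+2,\,j+1}(x),\qquad H(x)\ :=\ \sum_{a\ge1}\sum_{N\ge3a}h_{N,a}(x).
\]

Every term $h_{N,a}$ in these two series has $a\le2N/5$. By Proposition \ref{prop:key}, both series converge absolutely and uniformly for $|x|\le x_1$. The denominator in \eqref{eq:Z} has the simple roots $x_0$ and $-x_0-p/q$. At $x_0$ the numerator is at least $p$, because $x_0>1$ and $G$ has nonnegative coefficients. So $Z(x)-\gamma/(1-\lambda x)$ extends analytically to a disc of radius greater than $x_0$, where
\begin{equation}\label{eq:gamma}
\gamma\ :=\ \frac{p+(x_0-1)G(x_0)}{1+q^2x_0^2}\ >\ 0.
\end{equation}
Cauchy's estimate for the coefficients completes the proof.
\end{proof}

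\section{From $z(k)$ to $w(k)$, $y(k)$ and $m(k)$}\label{sec:limit}

The two ends of a finite sumset are nearly independent. This is used in \cite{Zh,LMO}, and we need it in the following quantitative form.

\begin{lem}\label{lem:couple}
There is a constant $c_0>0$ with the following property. A $p$-random subset $B$ of $[0,\ell]$ can be coupled with two independent copies $C_1,C_2$ of $C$ so that, except with probability $O(e^{-c_0\ell})$, the sets $T_i:=\NN\setminus(C_i+C_i)$ contain only integers less than $\ell/2$, and
\[
[0,2\ell]\setminus(B+B)\ =\ T_1\cup(2\ell-T_2).
\]
The same holds with $D$ in place of $C$ if $B$ is conditioned on containing $0$ and $\ell$.
\end{lem}

\begin{proof}
Let $h=\lfloor(\ell-1)/2\rfloor$. The intervals $[0,h]$ and $[\ell-h,\ell]$ are disjoint, so we can arrange that $B$ agrees with $C_1$, and $\ell-B$ with $C_2$, on $[0,h]$. The conclusion then holds unless some $T_i$ has an element above $h$, or $B+B$ misses an element of $[h+1,2\ell-h-1]$. Each element of that interval is the sum of at least $h/2$ disjoint pairs from $[0,\ell]$. Together with \eqref{eq:pairs}, this bounds the probability of failure by $O(\ell(1-p^2)^{h/2})$.
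\end{proof}

Let $w_\ell(j)$ be the probability that $|B+B|=2\ell+1-j$, when $B$ is conditioned on containing $0$ and $\ell$. Lemma \ref{lem:couple} shows that
\begin{equation}\label{eq:wl}
w_\ell(j)\ =\ w(j)+O(e^{-c_0\ell})\qquad\text{uniformly in } j,
\end{equation}
and also that $m(k)=\sum_i y(i)y(k-i)$. We can write $C=I+D$, where $I$ is independent of $D$ and $\pp(I=i)=pq^i$. Then $C+C$ misses $2I+M$ integers. Hence
\begin{equation}\label{eq:ym}
y(k)\ =\ p\sum_{\substack{j\le k\\ j\equiv k\ (2)}}q^{(k-j)/2}z(j),\qquad
m(k)\ =\ p^2\sum_{\substack{j\le k\\ j\equiv k\ (2)}}\Big(\frac{k-j}2+1\Big)q^{(k-j)/2}w(j).
\end{equation}

\begin{lem}\label{lem:pos}
The numbers $z(0)$, $z(1)$, $w(0)$ and $w(1)$ are positive.
\end{lem}

\begin{proof}
Condition on $D\cap[0,L]$ being $[0,L]$, or being $[0,L]\setminus\{1\}$. Then $M_L$ equals $0$ or $1$ respectively. In either case, some $N>L$ is missing with conditional probability at most $\sum_{N>L}(1-p^2)^{N/2-2}$, which is less than $1$ for large $L$. Finally, $w(0)=z(0)^2$ and $w(1)=2z(0)z(1)$.
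\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The formula for $w(k)$ follows by convolving the estimate of Theorem \ref{thm:z} with itself. Since $\lambda<\sqrt q$ by \eqref{eq:order}, the series for $\kappa_k$ converges, and so do
\[
\alpha_k\ :=\ p\sum_{j\equiv k\ (2)}z(j)q^{-j/2},\qquad \beta_k\ :=\ p^2\sum_{j\equiv k\ (2)}\Big(1-\frac j2\Big)w(j)q^{-j/2}.
\]
By Lemma \ref{lem:pos}, $\alpha_k$ and $\kappa_k$ are positive. Extending the sums in \eqref{eq:ym} over all $j\equiv k\pmod 2$ gives
\begin{align*}
y(k)\ &=\ \alpha_kq^{k/2}-p\sum_{i\ge1}q^{-i}z(k+2i),\\
m(k)\ &=\ \big(\tfrac12\kappa_kk+\beta_k\big)q^{k/2}+p^2\sum_{i\ge1}(i-1)q^{-i}w(k+2i).
\end{align*}
Now insert the estimates for $z$ and $w$. With $\xi=\lambda^2/q<1$, we have $\sum_{i\ge1}\xi^i=\xi/(1-\xi)$ and $\sum_{i\ge1}(i-1)\xi^i=\xi^2/(1-\xi)^2$. Since $\eta=p\gamma\xi/(1-\xi)$, the theorem follows.
\end{proof}

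\begin{proof}[Proof of Corollary \ref{cor:conj}]
In Lemma \ref{lem:couple}, take $\ell=n-1$ and write $C_i=I_i+D_i$. Let $J$ be the number of integers missing from $D_1+D_1$ plus the number missing from $D_2+D_2$. Let $F$ be the least integer such that $D_1+D_1$ contains all integers from $F$ onwards. Outside the exceptional event, $A+A$ misses $2I_1+2I_2+J$ sums, and $X_n=2I_1$ and $W_n=2I_1+F$.

The exceptional event is exponentially unlikely and $X_n,W_n\le2n$. Also $I_1$, $F$ and $J$ have moments of all orders, by \eqref{eq:pairs}. So the two limits are the conditional means of $2I_1$ and $2I_1+F$ given the event $\mathcal E=\{2I_1+2I_2+J=k\}$. This event has probability $m(k)\gg(k+1)q^{k/2}$, by \eqref{eq:ym} and Lemma \ref{lem:pos}.

By symmetry, $\E(2I_1\mid\mathcal E)=k/2-\E(J\mid\mathcal E)/2$. Given $D_1$ and $D_2$, the probability of $\mathcal E$ is at most $(k+1)q^{(k-J)/2}$. Therefore
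\[
\E(J+F\mid\mathcal E)\ \ll\ \E\big[(J+F)q^{-J/2}\big].
\]
The right side does not depend on $k$. It is finite by H\"older's inequality, since $\E\,x^J=Z(x)^2$ is finite for some $x>q^{-1/2}$.
\end{proof}

\section{Sets in Short Progressions}\label{sec:short}

We now return to finite $n$. Let $\cA$ be the family of all $A\subseteq[0,n-1]$ with $|A+A|=s$. Put
\[
\omega:=p/q,\qquad \Lambda:=q^{-s/2},
\]
and define the \emph{weight} of a family $\mathcal F$ of sets to be $\|\mathcal F\|:=\sum_{A\in\mathcal F}\omega^{|A|}$. Then $m_n(k)=q^n\|\cA\|$, and the family of all subsets of a set $B$ has weight $q^{-|B|}$. We first simplify the main term.

\begin{lem}\label{lem:mu}
For all $n$ and $k$ we have
\[
\mu_n(k)=\Big(\kappa_k+O\Big(\frac1{k+1}+\frac1s\Big)\Big)R_n(\lfloor s/2\rfloor)q^{k/2},\qquad
\mu_n(k)\asymp R_n(\lfloor s/2\rfloor)q^{k/2}\asymp\frac{n(k+1)}{s}q^{k/2}.
\]
In particular $\mu_n(k)\gg q^n\Lambda$. If $k\le n-2$, then $\mu_n(k)=m(k)$.
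\end{lem}

\begin{proof}
Let $\ell=\lfloor s/2\rfloor$, so that $n-\ell=\lfloor k/2\rfloor+1$. The argument of $R_n$ in \eqref{eq:mu} equals $\ell+\lfloor j/2\rfloor$. Considering the cases $\ell\ge n/4$ and $\ell<n/4$ separately, we see that $R_n(\ell)\asymp n(n-\ell)/\ell$. For $i\ge0$ it follows that
\[
0\ \le\ R_n(\ell)-R_n(\ell+i)\ \le\ i\sum_{d<n/\ell}d\ \le\ i\,\frac{n^2}{\ell^2}\ \ll\ i\Big(\frac1\ell+\frac1{n-\ell}\Big)R_n(\ell).
\]
As $\sum_j jw(j)q^{-j/2}$ converges, this gives the first formula and the upper bound in the second. The term with $j\in\{0,1\}$ gives the lower bound, by Lemma \ref{lem:pos}. The next claim holds because $q^{k/2}=q^{n-1/2}\Lambda$.

If $k\le n-2$, then $s-1\ge n$, so only $d=1$ contributes to each value of $R_n$ in \eqref{eq:mu}. That value is $(k-j)/2+1$ for $j\le k$, and we recover the formula for $m(k)$ in \eqref{eq:ym}.
\end{proof}

Fix $0<\epsilon_0<1/10$ such that $q^{-\epsilon_0}\le e^{c_0/4}$, where $c_0$ is the constant in \eqref{eq:wl}. Call $A\in\cA$ \emph{short} if it lies in an arithmetic progression with at most $(1/2+\epsilon_0)s$ terms, and \emph{long} otherwise. Write $\cA=\cA_{\rm short}\cup\cA_{\rm long}$ accordingly.

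\begin{prop}\label{prop:short}
If $s$ is sufficiently large, then $q^n\|\cA_{\rm short}\|=(1+O(e^{-cs}))\mu_n(k)$, uniformly in $n$.
\end{prop}

\begin{proof}
A short set can be written uniquely as $\{a+db:b\in B\}$, where
\[
d\ge1,\qquad \{0,\ell\}\subseteq B\subseteq[0,\ell],\qquad \gcd B=1,\qquad |B+B|=s,\qquad \ell+1\le(1/2+\epsilon_0)s.
\]
The condition $\gcd B=1$ follows from the others, since if it failed we would have $|B+B|\le\ell+1<s$. Put $j:=2\ell+1-s$, so that $j\equiv k\pmod2$ and $0\le j\le2\epsilon_0s-1$. For a given $\ell$ there are $R_n(\ell)$ pairs $(a,d)$, and the possible sets $B$ have total weight $\omega^2q^{-(\ell-1)}w_\ell(j)=p^2q^{-\ell-1}w_\ell(j)$. Since $n-\ell-1=(k-j)/2$, we obtain
\[
q^n\|\cA_{\rm short}\|\ =\ p^2\sum_{\substack{0\le j\le2\epsilon_0s-1\\ j\equiv k\ (2)}}w_\ell(j)\,q^{(k-j)/2}R_n(\ell),\qquad \ell=\frac{s-1+j}2.
\]
By \eqref{eq:wl} and the monotonicity of $R_n$, this differs from $\mu_n(k)$ by at most a constant times
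\[
R_n(\lfloor s/2\rfloor)\,q^{k/2}\Big(q^{-\epsilon_0s}e^{-c_0s/2}+\sum_{j>2\epsilon_0s-1}w(j)q^{-j/2}\Big).
\]
The bracket is $O(e^{-cs})$, by the choice of $\epsilon_0$ and Theorem \ref{thm:limit}. Now apply Lemma \ref{lem:mu}.
\end{proof}

\section{Exponential Bounds for the Remaining Sets}\label{sec:long}

We use four known results about finite nonempty sets. The first three can be found in \cite[Chapters 5 and 6]{TV}.

\begin{enumerate}
\item \emph{Freiman's lemma.} If $X\subset\RR^d$ lies in no affine hyperplane, then $|X+X|\ge(d+1)|X|-\binom{d+1}2$.
\item \emph{Freiman's $3k-4$ theorem.} If $X\subset\ZZ$ and $|X+X|\le3|X|-4$, then $X$ lies in an arithmetic progression with at most $|X+X|-|X|+1$ terms.
\item \emph{The Pl\"unnecke--Ruzsa inequality.} If $X\subset\ZZ$ and $|X+X|\le K|X|$, then $|iX-jX|\le K^{i+j}|X|$, where $iX$ denotes the $i$-fold sumset.
\item \emph{Shao's theorem.} For each $0<\delta<1/2$ there is $\delta'>0$ such that the following holds. Suppose that $B,S\subset\ZZ$, that $|S|\le3|B|$, and that $b+b'\in S$ for at least $(1-\delta')|B|^2$ pairs $(b,b')\in B\times B$. Then some $B'\subseteq B$ has $|B'|\ge(1-2\delta)|B|$ and $|B'+B'|\le|S|+\delta|B|$.
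\end{enumerate}
The last statement is \cite[Theorem 1.1]{Sh} applied to two copies of $B$, with $B'$ the intersection of the two subsets it provides.

\subsection{Counting sets by rank}

For a finite nonempty $A\subset\ZZ$, let $V(A)$ be the space of functions $f\colon A\to\RR$ such that $f(a_1)+f(a_2)=f(a_3)+f(a_4)$ whenever $a_1+a_2=a_3+a_4$. We call its dimension the \emph{rank} of $A$; this is one more than the Freiman dimension. The idea of counting sets through this invariant is taken from Green \cite{Gr}.

Put $\sigma:=\sqrt{2s}$, and let $t,\tau,\rho$ be as in \eqref{eq:rho}. Since $\binom{t+1}2-s\le t-1$, we have $\tau=O(s^{1/4})$. We also have $\tau\le t-2$: for $t\ge4$ this follows from $t-1\le\binom{t-1}2$, and for $s=5,6$ it is checked directly. Finally $\binom{\rho+1}2\le\binom{t+1}2-\binom{\tau+1}2\le s$. Therefore
\begin{equation}\label{eq:rhosize}
2\ \le\ \rho\ \le\ \sigma\qquad\text{and}\qquad \rho\ =\ \sigma-O(s^{1/4}).
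\end{equation}

\begin{lem}\label{lem:rank}
At most $\binom nr(r+i)^{4i}$ subsets of $[0,n-1]$ have rank $r$ and size $r+i$. Every such set $A$ satisfies
\begin{equation}\label{eq:rank}
r^2+2ri\ \le\ 2|A+A|,\qquad\text{and hence}\qquad r\ \le\ 2|A+A|/|A|.
\end{equation}
If $|A+A|=s$, then $r\le\rho$.
\end{lem}

\begin{proof}
Choose $r$ elements of $A$ whose values determine a function in $V(A)$. List them in increasing order as $a_1,\dots,a_r$, and list the other elements as $a_{r+1},\dots,a_{r+i}$. The space $V(A)$ is cut out of $\RR^{r+i}$ by $i$ equations, each specified by four indices. The vector $(a_1,\dots,a_{r+i})$ is the only solution of these equations with its given first $r$ coordinates. This proves the first claim.

Next let $1,f_1,\dots,f_{r-1}$ be a basis of $V(A)$. The map $(f_1,\dots,f_{r-1})$ is injective, because the identity function belongs to $V(A)$. Its image lies in no affine hyperplane and has at most $|A+A|$ sums. Freiman's lemma gives
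\begin{equation}\label{eq:freiman}
|A+A|\ \ge\ |A|+(|A|-1)+\dots+(|A|-r+1)\ =\ ri+\binom{r+1}2,
\end{equation}
which implies \eqref{eq:rank}.

Finally suppose that $|A+A|=s$ and $r\ge t-\tau+1$. We have $|A|\ge t$ by the definition of $t$. If $\tau\ge1$, then \eqref{eq:freiman} gives $s\ge\binom{t+1}2-\binom\tau2$, contrary to the minimality of $\tau$. If $\tau=0$, it gives $s\ge\binom{t+2}2$, which is also false.
\end{proof}

\subsection{Long sets with many elements}

The next proof combines containers with a stability theorem and then examines the ends of the resulting progression. This is the strategy of \cite{Ca,CCMMS,NV}. We first pass to a small ambient set, which keeps the dependence on $n$ mild.

\begin{prop}\label{prop:large}
If $s$ is sufficiently large, the sets $A\in\cA_{\rm long}$ with $|A|\ge s/(\log s)^2$ have total weight at most $n^{O(s^{1/4})}\Lambda e^{-cs}$.
\end{prop}

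\begin{proof}
In this proof $o(\cdot)$ refers to $s\to\infty$ and is uniform in $n$.

\emph{Step 1: the containers.} Given such a set $A$, choose $A_1\subseteq A$ with $\lceil s^{3/4}\rceil$ elements. By Lemma \ref{lem:rank}, $A_1$ has rank at most $2s^{1/4}$, and there are at most $n^{O(s^{1/4})}e^{o(s)}$ possibilities for $A_1$. Following Ruzsa's covering argument, take a maximal $X\subseteq A$ for which the translates $x+A_1$, $x\in X$, are disjoint. These translates lie in $A+A$, so $|X|\le s^{1/4}$. By maximality,
\[
A\ \subseteq\ Y\ :=\ X+A_1-A_1\ \subseteq\ 2A-A.
\]
The Pl\"unnecke--Ruzsa inequality gives
\[
|Y+Y|\ \le\ (s/|A|)^6|A|\ \le\ L\ :=\ s(\log s)^{10}.
\]
Apply Lemma \ref{lem:container}, with this value of $L$, to every $Y$ that arises. This assigns to each $A$ a container $B$, and there are at most $n^{O(s^{1/4})}e^{o(s)}$ containers in all.

Let $0<\delta\le\epsilon_0/10$ be a small constant, to be chosen below. It suffices to show that the sets assigned to any one container $B$ have weight at most $2\Lambda q^{\delta s}$. This is clear if $|B|\le(1/2-\delta)s$. So assume that $|B|>(1/2-\delta)s$ and that some set is assigned to $B$.

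\emph{Step 2: the container is close to a progression.} The set $S$ of popular sums of $B$ has $|S|\le s+2L^{3/5}\le(1+\delta)s\le3|B|$. At most $L^{9/5}=o(s^2)$ pairs from $B$ have their sum outside $S$. Let $B'$ be the set given by Shao's theorem. Then
\[
2(1-2\delta)|B|-1\ \le\ 2|B'|-1\ \le\ |B'+B'|\ \le\ (1+\delta)s+\delta|B|,
\]
which forces $|B|\le s$. Consequently
\[
|B'|\ge(1/2-2\delta)s,\qquad |B\setminus B'|\le2\delta s,\qquad |B'+B'|\le(1+2\delta)s\le3|B'|-4.
\]
By the $3k-4$ theorem, $B'$ lies in a progression $P$ with $(1/2-2\delta)s\le|P|\le(1/2+5\delta)s$. It follows that
\begin{equation}\label{eq:P}
|P\setminus B|\ \le\ 7\delta s\qquad\text{and}\qquad|B\cup P|\ \le\ (1/2+7\delta)s.
\end{equation}

All but at most $30\delta s$ elements $v\in P+P$ have $\nu_P(v)\ge15\delta s$. By \eqref{eq:P}, these have $\nu_B(v)\ge\delta s$ and are popular. So if $A$ is assigned to $B$, then $A+A$ contains at least $2|P|-1-30\delta s-2L^{3/5}\ge(1-35\delta)s$ elements of $P+P$. As $|A+A|=s$, we conclude that
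\begin{equation}\label{eq:outside}
|(A+A)\setminus(P+P)|\ \le\ 35\delta s.
\end{equation}

\emph{Step 3: a long set is sparse at one end of $P$.} Let $g:=\lfloor\epsilon_0s/4\rfloor$, and extend $P$ by $g$ terms in each direction. The extended progression has at most $(1/2+\epsilon_0)s$ terms. Since $A$ is long, some $a\in A$ lies outside it. Let $Q$ consist of the first $g$ terms of $P$ if $a<\min P$, and of the last $g$ terms otherwise. Then $a+Q$ is disjoint from $P+P$. Indeed, either it lies in a different residue class, or it lies entirely beyond one end of $P+P$. So $|A\cap Q|\le35\delta s$ by \eqref{eq:outside}.

For each of the two choices of $Q$, the subsets of $B\cup P$ with this property have weight
\[
q^{-|B\cup P|}\,\pp\big(\mathrm{Bin}(g,p)\le35\delta s\big)\ \le\ \Lambda\,q^{-7\delta s}e^{-pg/8}.
\]
Here we used Chernoff's bound, with $\delta$ so small that $35\delta s\le pg/2$. If $\delta$ is small enough in terms of $p$ and $\epsilon_0$, the right side is at most $\Lambda q^{\delta s}$, as required.
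\end{proof}

\subsection{All long sets}

\begin{prop}\label{prop:long}
If $s$ is sufficiently large, then, uniformly in $n$,
\begin{equation}\label{eq:long}
\|\cA_{\rm long}\|\ \ll\ \Lambda e^{-cs}+\omega^\rho\binom n\rho s^{O(s^{1/4})}.
\end{equation}
\end{prop}

\begin{proof}
If $\log n>s^{1/3}$, then \eqref{eq:rhosize} gives
\begin{equation}\label{eq:big}
\omega^\rho\binom n\rho\ \ge\ (\omega n/\rho)^\rho\ \ge\ n^{3\sigma/4}.
\end{equation}

First consider the sets covered by Proposition \ref{prop:large}. If $\log n\le s^{2/3}$, then $n^{O(s^{1/4})}=e^{o(s)}$, and their weight is absorbed by the first term of \eqref{eq:long}. Otherwise their weight is at most $n^{O(s^{1/3})}$, which is absorbed by the second term because of \eqref{eq:big}.

Each remaining set has some rank $r\le\rho$ and some size $r+i<s/(\log s)^2$. There are at most $s^2$ pairs $(r,i)$. By Lemma \ref{lem:rank}, each pair contributes weight at most
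\[
\Omega(r,i)\ :=\ \omega^{r+i}\binom nr s^{4i}\ \le\ n^re^{o(s)}.
\]
If $\log n\le s^{1/3}$, the total is $e^{o(s)}$ and we are done. So let $\log n>s^{1/3}$.

The pairs with $r\le\sigma/2$ contribute at most $n^{\sigma/2}e^{o(s)}\le n^{3\sigma/4}+e^{o(s)}$, where we used $XY\le X^{3/2}+Y^3$. This is acceptable by \eqref{eq:big}. If $r>\sigma/2$, then \eqref{eq:rank} and \eqref{eq:rhosize} give
\[
i\ \le\ \frac{\sigma^2-r^2}{2r}\ \le\ \frac32(\sigma-r)\ \le\ \frac32(\rho-r)+O(s^{1/4}).
\]
Since $s$ is large, we also have $\binom nr\le\binom n\rho(s/n)^{\rho-r}$ and $\omega^{r+i}\le\omega^\rho s^{\rho-r+i}$. Hence
\[
\Omega(r,i)\ \le\ \omega^\rho\binom n\rho\Big(\frac{s^{10}}n\Big)^{\rho-r}s^{O(s^{1/4})}.
\]
As $n\ge s^{10}$, summing over $(r,i)$ completes the proof.
\end{proof}

\section{Estimates for $m_n(k)$ in the Whole Range}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
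The hypothesis makes $s$ large, and it says that $n\le q^{-\sigma/4}$. Thus $n^\rho\le n^\sigma\le q^{-\sigma^2/4}=\Lambda$. Since $\rho\sim\sqrt{2s}$, Proposition \ref{prop:long} gives
\[
\|\cA_{\rm long}\|\ \ll\ \Lambda\Big(e^{-cs}+\frac{\omega^\rho s^{O(s^{1/4})}}{\rho!}\Big)\ \ll\ \Lambda e^{-\sqrt s}.
\]
As $\mu_n(k)\gg q^n\Lambda$, this and Proposition \ref{prop:short} prove \eqref{eq:main1}. The other statements follow from Lemma \ref{lem:mu}.
\end{proof}

For Theorem \ref{thm:small} we need many sets that have exactly $s$ sums and little additive structure.

\begin{lem}\label{lem:construct}
If $n\ge4t^2s$, then $\cA$ contains $\gg t^{-3}\binom n\rho$ sets of size $t$.
\end{lem}

\begin{proof}
Let $\Delta:=\binom{t+1}2-s$ and $b:=\binom{\tau+1}2-\Delta$. By the minimality of $\tau$ we have $0\le b\le\tau$. The set $A_0:=[0,\tau]\cup\{\tau+1+b\}$ has $\tau+2$ elements and contains $0$ and $1$. Its sumset is $[0,2\tau+1+b]\cup\{2\tau+2+2b\}$, which has size
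\[
2\tau+3+b\ =\ \binom{\tau+3}2-\Delta.
\]
There are $R_n(\tau+1+b)\gg n^2/t$ pairs $(a,d)$ with $d\geq1$ for which the copy $\{a+dv:v\in A_0\}$ lies in $[0,n-1]$.

Add $\rho-2$ further elements to such a copy, one at a time. If $A'$ is the current set, choose the next element $v\in[0,n-1]$ so that $v\notin A'+A'-A'$ and $2v\notin A'+A'$. This excludes at most $2ts$ values and creates exactly $|A'|+1$ new sums. The identity $|A'+A'|=\binom{|A'|+1}2-\Delta$ is therefore preserved, and the final set has $t$ elements and $s$ sums.

Each final set arises in at most $t^2(\rho-2)!$ ways, since $a$ and $a+d$ are among its elements. Finally, $(n-2ts)^{\rho-2}\ge n^{\rho-2}/2$ by the hypothesis on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Here $s=O((\log n)^2)$, so $t$, $\omega^\tau$ and $s^{O(s^{1/4})}$ are all $n^{o(1)}$. Lemma \ref{lem:construct} gives $\|\cA\|\ge n^{o(1)}\omega^\rho\binom n\rho$, and Lemma \ref{lem:mu} gives $q^{-n}\mu_n(k)=n^{2+o(1)}\Lambda$. If $s$ exceeds a suitable constant, the first claim now follows from Propositions \ref{prop:short} and \ref{prop:long}. If $s$ is bounded, then Lemma \ref{lem:rank} gives $\|\cA\|\ll n^\rho$, and the first claim follows because $\rho\ge2$.

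Now let $s\to\infty$ with $s\le(8-\epsilon)(\log_{1/q}n)^2$. Then $\omega^\rho\binom n\rho=n^{(1+o(1))\sigma}$, whereas $\Lambda\le n^{\sigma\sqrt{1-\epsilon/8}}$. Hence $m_n(k)/\mu_n(k)\to\infty$.
\end{proof}

\section{Conjectures and Future Research}\label{sec:future}

Lazarev, Miller and O'Bryant observed that their data favor an even number of missing sums. The generating function of $w$ is $Z^2$, so \eqref{eq:mu} gives
\begin{equation}
\kappa_0-\kappa_1\ =\ p^2\,Z(-q^{-1/2})^2\ \ge\ 0.
\end{equation}
Thus the leading constant for even $k$ is never smaller than the one for odd $k$. We have not proved that the two constants differ when $p=1/2$. Averaging consecutive partial sums of the experimental values in \cite{LMO} suggests that $Z(-\sqrt2)$ is near $0.17$, but this is only numerical evidence.

\begin{conj}
For $p=1/2$ we have $\kappa_0>\kappa_1$. Equivalently, $2^{k/2}m(k)/k$ does not converge.
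\end{conj}

Theorem \ref{thm:small} is not an asymptotic formula, because of the factor $n^{o(1)}$. Removing that factor appears to require a classification of the sets of rank $\rho(s)$ with exactly $s$ sums, which nearly attain equality in Freiman's lemma.

Finally, all of our constants depend on $p$. Nenadov and Verlinde \cite{NV} found the logarithmic order of the tail when $p$ tends to $0$ with $k$. It would be interesting to know how quickly $p$ may decrease before Theorems \ref{thm:main} and \ref{thm:z} fail.

\end{document}
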